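\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}
\title{Exact random walk laws in systems of minimal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an ergodic system of positive entropy carries a function whose partial products have, at every time, exactly the law of a given finite entropy random walk on a countable group if and only if the entropy of the system is at least the Avez entropy of the walk. If it is also less than the entropy of one step, the function can be chosen to be a generator. All walks with trivial tail, including all random walks on $\R^d$, are realized exactly in one deterministic system, an affine map of the infinite torus.
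\end{abstract}
\maketitle

\section{Introduction}
Given a random walk on a countable group, we determine how much entropy an ergodic probability preserving system $(X,\mathcal B,m,T)$ needs in order to carry a cocycle which is distributed as the walk at all times.

Let $\mu$ be a probability measure on a Polish group $G$, and let $Z_n$ be the product of $n$ independent steps with law $\mu$. For $f:X\to G$ put
\[
S_n(f):=f\cdot(f\circ T)\cdots(f\circ T^{n-1}).
\]
We call $f$ \emph{$k$-exact} if for all $1\le n_1<\dots<n_k$,
\[
\big(S_{n_1}(f),\dots,S_{n_k}(f)\big)\overset{d}{=}\big(Z_{n_1},\dots,Z_{n_k}\big).
\]
Already for $k=1$ this says that $S_n(f)$ has law $\mu^{*n}$ for every $n$. Thus $S_n(f)$ inherits every central limit theorem, local limit theorem and large deviation estimate for $Z_n$, with the same error terms. When $G$ is countable and the Shannon entropy $H(\mu)$ is finite, the \emph{Avez entropy} \cite{Av} is
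\[
h(\mu):=\lim_{n\to\infty}\frac{H(\mu^{*n})}{n}\le H(\mu).
\]
It vanishes exactly when the walk has trivial tail, or equivalently is Liouville \cite{De,KaV}. For the simple random walk on the free group of rank two, $h(\mu)=\frac12\log3$ and $H(\mu)=\log4$.

If $h(T)\ge H(\mu)$, Sinai's factor theorem provides an $f$ whose iterates are i.i.d.\ with law $\mu$. Below this level, the known results on $S_n(f)$ are limit theorems in abelian groups. Burton and Denker \cite{BD} found in every aperiodic system a function satisfying the central limit theorem. Voln\'y \cite{Vo} obtained invariance principles, see also \cite{KV26}, and Thouvenot and Weiss \cite{TW} obtained arbitrary limit laws. Kosloff and Voln\'y \cite{KV} proved the lattice local limit theorem. It was extended to $\Z^d$ in \cite{KS} and to non-ergodic systems in \cite{CKS}. So the classical limit theorems require no entropy. One would like to know whether the error in them can be removed, and which random walks do require entropy.

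The exact results known in this setting concern the steps and not their products. The coding theorems of Grillenberger and Krengel \cite{GK} and Kieffer \cite{Ki}, and the version in \cite{KV}, prescribe the law of finitely many consecutive steps. Flaminio \cite{Fl} constructed mixing zero entropy processes in which any $k$ steps are independent, but such independence does not even imply the central limit theorem \cite{BP}. F\"ollmer, Wu and Yor \cite{FWY} constructed processes with the $k$-dimensional marginals of Brownian motion, with no constraint of stationarity or entropy. Our main theorem is as follows.

\begin{thm*}[See Theorems \ref{thm:main} and \ref{thm:gen}]
Let $G$ be countable, $H(\mu)<\infty$ and $k\ge1$. Let $T$ be ergodic with $h(T)>0$.
\begin{itemize}
\item[(a)] $T$ carries a $k$-exact function if and only if $h(T)\ge h(\mu)$.
\item[(b)] $T$ has a $k$-exact generator if and only if $h(\mu)\le h(T)<H(\mu)$, or $T$ is Bernoulli with entropy $H(\mu)$.
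\end{itemize}
\end{thm*}

The critical case $h(T)=h(\mu)$ is included. If $h(T)<h(\mu)$, then even approximation fails: for every $f$ of finite entropy, the law of $S_n(f)$ is asymptotically singular to $\mu^{*n}$. The threshold is $h(\mu)$ for every finite $k$, and it jumps to $H(\mu)$ if one function is required to be $k$-exact for all $k$.

For $\mu$ supported on the free generators of a free group, (a) is Sinai's theorem. For $\mu$ uniform on a finite subset of $\Z$, (b) strengthens Krieger's generator theorem in positive entropy. Both classical theorems are used in the proof. As an example of (b), every ergodic system with $0<h(T)<\log2$ is isomorphic to a $\pm1$ valued process whose partial sums are all exactly binomial.

In deterministic systems exactness has a spectral obstruction. If $\mu$ is a law on $\R$ with mean $0$ and variance $1$ and $f$ is $1$-exact, then $\|S_n(f)\|_2^2=n$ for all $n$, so the functions $f\circ T^n$ are orthonormal. Hence the error term in \cite{KV} cannot be removed over an irrational rotation. It can be removed over a distal extension of any aperiodic ergodic system, and in particular in the following algebraic example.

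\begin{thm*}[See Theorem \ref{thm:zero} and Corollary \ref{cor:min}]
Let $\alpha$ be irrational and let $T_\infty$ be the ergodic zero entropy map of $\T^\N$ given by
\[
T_\infty(x_1,x_2,x_3,\dots)=(x_1+\alpha,\ x_2+x_1,\ x_3+x_2,\dots).
\]
For every $k$ and every random walk with trivial tail on a Polish group, $T_\infty$ carries a $k$-exact function. This applies to every law on $\R^d$.
\end{thm*}

In particular $T_\infty$ carries a function with $S_n(f)\sim\mathcal N(0,n)$ for every $n$. Together, the two theorems identify $h(\mu)$ as the least Kolmogorov--Sinai entropy of a system which reproduces the laws of the walk. We do not classify the zero entropy systems which carry exact functions, and we do not treat non-Liouville walks with $H(\mu)=\infty$.

The main tool is Proposition \ref{prop:recycle}. It takes the information in a family of words which is not seen in their products, and turns it into new letters that are exactly independent of the products and of any few of the words. Reusing randomness which an observer has not retained is the idea behind the pseudorandom generators of \cite{NZ,INW}, and passing unused randomness to longer blocks is familiar from finitary coding \cite{KeS,HHPR}. The linear map in our proof is a resilient function as in \cite{CGH,BBR}. For generators we also use the coset coding of Ozarow and Wyner \cite{OW}, and we combine the weak Pinsker property with Rudolph's theorem on group extensions, as is done in \cite{AGTW}. The results we quote from isomorphism theory are stated as (F1)--(F7) in the Appendix.

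\subsection*{Notation}
Systems are invertible and act on standard probability spaces. Logarithms are natural, $x^+=\max(x,0)$, $\T=\R/\Z$, and $\|\cdot\|$ is the total variation distance, normalized to be at most $1$. A function is a generator if its iterates generate $\mathcal B$ modulo null sets.

A \emph{cut set} is a finite set of integers $C=\{c_1<\dots<c_r\}$. We picture the cut $c$ as lying between the sites $c-1$ and $c$. For a $G$ valued sequence $y$ put
\[
\Pi_C(y):=\big(y_{c_i}y_{c_i+1}\cdots y_{c_{i+1}-1}\big)_{1\le i<r}.
\]
A random sequence is \emph{exact on $C$} if $\Pi_C$ has the same law as for an i.i.d.\ sequence with law $\mu$. This property passes to subsets of $C$. The sequence \emph{withstands $K$ cuts} if it is exact on every $C$ with $|C|\le K$. Thus $f$ is $k$-exact if and only if $(f\circ T^n)_{n\in\Z}$ withstands $k+1$ cuts. Except in Section \ref{sec:zero}, $G$ is countable and $H(\mu)<\infty$.

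\section{Recycled entropy and realizations of $K$-wise independence}
This section provides two sources of exact independence. The first is used in Section \ref{sec:main}, and the second in Sections \ref{sec:zero} and \ref{sec:gen}.

\begin{proposition}\label{prop:recycle}
Let $\omega$ be a countably valued random variable of finite entropy, let $V$ be a function of $\omega$, and put $a:=H(\omega\mid V)$. Let $\gamma,\epsilon>0$ and $K\in\N$. For arbitrarily large $M$, with $N:=\lceil\gamma M\rceil$, there is a coupling of i.i.d.\ copies $(\omega_i,V_i)_{i=1}^M$ of $(\omega,V)$ with a word $W$ of law $\mu^{\otimes N}$ such that:
\begin{itemize}
\item[(a)] for every $I\subset\{1,\dots,M\}$ with $|I|\le K$, the word $W$ is independent of the vector $\big(V_1,\dots,V_M,(\omega_i)_{i\in I}\big)$;
\item[(b)] $H(W\mid\omega_1,\dots,\omega_M)\le M\big((\gamma H(\mu)-a)^++\epsilon\big)$.
\end{itemize}
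\end{proposition}

\begin{proof}
If $a=0$, take $M$ large and $W$ independent of the $\omega_i$. Assume $a>0$. Fix $r>K$ with $Ka/r<\epsilon/2$, put $M=rn$, and let $n\to\infty$. Choose a prime $q$ with $e^{na}\le q\le4e^{na}$. For large $n$ we have $q>r$.

Divide $\omega_1,\dots,\omega_M$ into $r$ groups $\Omega_1,\dots,\Omega_r$ of $n$ consecutive variables, and let $\mathbf V_i$ be the list of values of $V$ in $\Omega_i$. Let $p_i$ be the conditional probability, given $\mathbf V_i$, of the observed value of $\Omega_i$. Then $-\log p_i$ is a sum of $n$ i.i.d.\ variables with mean $a$, so it equals $na+o(n)$ in $L^1$. Apply Lemma \ref{lem:quantile} conditionally on $\mathbf V_i$, independently for each $i$. We get i.i.d.\ triples $(\Omega_i,\mathbf V_i,U_i)$ in which $U_i$ is uniform on $\F_q$ and independent of $\mathbf V_i$, and
\begin{equation}\label{eq:U}
H(U_i\mid\Omega_i)\le\log3+\E(\log q+\log p_i)^+=o(n).
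\end{equation}
Define $R\in\F_q^{r-K}$ by
\[
R_j:=\sum_{i=1}^r i^jU_i,\qquad 0\le j<r-K.
\]
Given $I$, choose a set $J$ of exactly $K$ groups which contains all the groups meeting $I$. Condition on all the $\mathbf V_i$ and on $(\Omega_i,U_i)_{i\in J}$. The other $r-K$ variables $U_i$ remain independent and uniform, and they enter $R$ through an invertible Vandermonde matrix. Hence $R$ is uniform and independent of the vector in (a).

Put $Q=q^{r-K}$ and use Lemma \ref{lem:quantile} to couple $\mu^{\otimes N}$ with the uniform law on $\F_q^{r-K}$. Draw $W$ from its conditional law given $R$ in this coupling, using independent randomness. Then $W$ has law $\mu^{\otimes N}$ and (a) holds. Since $-\log\mu^{\otimes N}(W)=NH(\mu)+o(n)$ in $L^1$,
\begin{align*}
H(W\mid R)&=NH(\mu)-\log Q+H(R\mid W)\\
&\le NH(\mu)-\log Q+\big(\log Q-NH(\mu)\big)^++o(n)\\
&=\big(NH(\mu)-\log Q\big)^++o(n).
\end{align*}
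Now $\log Q\ge Ma(1-K/r)$. By this and \eqref{eq:U},
\[
H(W\mid\omega_1,\dots,\omega_M)\le\sum_{i=1}^rH(U_i\mid\Omega_i)+H(W\mid R)\le M\Big((\gamma H(\mu)-a)^++\frac\epsilon2\Big)+o(n),
\]
which gives (b).
\end{proof}

For a system $(X,\mathcal B,m,T)$ and a measurable $\varphi:X\to\T$, define on $X\times\T^\N$, with the product of $m$ and Haar measure,
\[
T_\varphi(x,z_1,z_2,z_3,\dots):=(Tx,\ z_1+\varphi(x),\ z_2+z_1,\ z_3+z_2,\dots).
\]
This is an inverse limit of successive circle extensions of $T$, so $h(T_\varphi)=h(T)$. Write $z_d(n)$ for the coordinate $z_d$ of $T_\varphi^n(x,z)$. The next lemma is a form of the classical construction of $K$-wise independent variables from random polynomials \cite{Jo}.

\begin{lemma}\label{lem:seeds}
Fix $K$ and put $u_j(n):=z_{jK}(n)$ for $j\ge1$ and $n\in\Z$. Conditionally on $x$, every finite family of the variables $u_j(n)$ which has at most $K$ members for each $j$ is independent and uniform on $\T$.
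\end{lemma}

\begin{proof}
For all $n\in\Z$, $z_d(n)$ is the sum of $\sum_{i=0}^{d-1}\binom ni z_{d-i}$ and a function of $x$ and $n$. Condition on $x$ and $z_1,\dots,z_{(j-1)K}$. This fixes all $u_i(n)$ with $i<j$. For distinct $n_1,\dots,n_K$, the vector $(u_j(n_b))_{b=1}^K$ is then a translate of the image of $(z_{jK-i})_{i=0}^{K-1}$ under the integer matrix $\big(\binom{n_b}{i}\big)_{b,i}$. The determinant of this matrix is a nonzero multiple of a Vandermonde determinant, so the matrix preserves Haar measure on $\T^K$. The lemma follows by induction on $j$.
\end{proof}

\section{Definition of the function and proof of the entropy criterion}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T$ be ergodic with $0<h(T)\le\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $h(T)\ge h(\mu)$.
\item[(ii)] For every $k$ there is a $k$-exact function $f:X\to G$.
\item[(iii)] There is $f:X\to G$ with $H(f)<\infty$ and $\liminf_n\|\mathrm{law}(S_n(f))-\mu^{*n}\|<1$.
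\end{itemize}
The implication (iii)$\Rightarrow$(i) holds also when $h(T)=0$.
\end{theorem}

\subsubsection*{Discussion of the steps in the proof}
If $h(\mu)<H(\mu)$, then $H(\mu^{*L})>Lh(\mu)$ for every $L$. So in the critical case we cannot afford to sample the walk independently along blocks of any fixed length. Instead we define $f$ on larger and larger sets, never changing a value once it has been assigned. At each stage the sequence is a concatenation of i.i.d.\ blocks, in which some sites are still blank. From a block which is not cut, $\Pi_C$ sees only the products over the filled intervals. The rest of the information in the blocks is recycled to fill the blanks in a very long interval. Filling costs up to $H(\mu)$ per site, but afterwards only $h(\mu)$ per site of that interval is seen, and the difference is recycled at the next stage. In this way the blanks disappear while the entropy stays below $h(T)$.

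\subsection{Schemes}
Fix $K\ge2$. A \emph{scheme} $\Sch$ is a countably valued random variable $\omega$ of finite entropy, together with a word $F(\omega)$ over $G\cup\{*\}$, of length $\ell=\ell(\omega)\geq1$. The symbol $*$ marks a blank. We require that the set of possible lengths is finite, contains two consecutive integers, and satisfies $\ell_{\max}\le2\ell_{\min}$.

The \emph{completion} of a word or sequence is obtained by replacing its blanks with letters of law $\mu$, independent of each other and of everything else. A scheme is \emph{admissible} if, conditionally on $\ell=l$, the completion of $F(\omega)$, indexed by $[0,l)$, is exact on $\{0,l\}\cup C$ for every $C\subset(0,l)$ with $|C|\le K$.

The \emph{visible part} $V=V(\omega)$ consists of $\ell$, the set of blank sites, and the products of $F(\omega)$ over its maximal intervals without blanks. Put
\[
s:=\frac{H(\omega)}{\E\ell},\qquad v:=\frac{H(V)}{\E\ell},\qquad \beta:=\frac{\E(\text{number of blanks})}{\E\ell}.
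\]
Note that $v\le s$.

Let $X_\Sch$ be the stationary concatenation of i.i.d.\ copies of $\omega$, that is, the tower of height $\ell(\omega_0)$ over the Bernoulli shift $(\omega_i)_{i\in\Z}$. Reading the symbol at the origin gives a function $f_\Sch:X_\Sch\to G\cup\{*\}$, which equals $*$ on a set of measure $\beta$.

\begin{lemma}\label{lem:scheme}
$X_\Sch$ is Bernoulli with entropy $s$. If $\Sch$ is admissible, the completion of the process of $f_\Sch$ withstands $K$ cuts.
\end{lemma}

\begin{proof}
The entropy is given by Abramov's formula. The length of the current block and the position in it form an irreducible aperiodic finite Markov chain. Given this chain, the blocks are independent, and each is distributed as $\omega$ given its length. Hence $X_\Sch$ is a factor of the product of the chain with an i.i.d.\ sequence of uniform variables, and it is Bernoulli by (F1).

For the second claim, condition on the chain and add to the cut set the endpoints of all the blocks between its extreme points, including the blocks containing them. The completed blocks are independent, and each has at most $K$ interior cuts.
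\end{proof}

We start from one of the schemes $\Sch(\theta_0,L)$, where $0\le\theta_0<1$ and $L\in\N$. Here $\omega$ consists of a length, uniform on $\{L,L+1\}$, and of $L_0:=\lfloor\theta_0L\rfloor$ i.i.d.\ letters of law $\mu$, independent of the length. The word $F(\omega)$ is made of these letters followed by blanks. This scheme is admissible, and
\begin{equation}\label{eq:initial}
s=\frac{L_0H(\mu)+\log2}{L+1/2}.
\end{equation}

\subsection{Filling the blanks}
\begin{lemma}\label{lem:step}
Let $\Sch$ be admissible, $0<\theta<1$ and $\epsilon>0$. There is an admissible scheme $\Sch'$ such that $X_\Sch$ is a factor of $X_{\Sch'}$, $f_{\Sch'}=f_\Sch$ wherever $f_\Sch\ne*$, and
\begin{align*}
s'&\le\max\big(s,\ v+2\theta H(\mu)\big)+\epsilon,\\
v'&\le(1-\theta)v+\theta h(\mu)+\epsilon,\\
\beta'&\le(1-\theta)\beta+\epsilon.
\end{align*}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:recycle} to $(\omega,V)$ with $\gamma=\theta\ell_{\max}\le2\theta\,\E\ell$ and $M$ large. Set $\omega':=(\omega_1,\dots,\omega_M,W)$. Let $M_0:=\lfloor\theta M\rfloor$, and let $\Lambda\le N$ be the total length of the first $M_0$ blocks. To define $F'(\omega')$, concatenate $F(\omega_1),\dots,F(\omega_M)$ and replace the blank at each site $n<\Lambda$ by $W_n$, indexing from $0$. The conditions on the lengths are preserved. Splitting each new block into its $M$ old blocks is a factor map $X_{\Sch'}\to X_\Sch$, and $f_{\Sch'}$ extends $f_\Sch$.

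To check admissibility, condition on the lengths of the $M$ old blocks. These are functions of $V_1,\dots,V_M$. Let $C$ consist of at most $K$ interior cuts, and let $C'$ be the union of $C$ with the endpoints of the old blocks. Let $I$ be the set of old blocks having a point of $C$ in their interior, so that $|I|\le K$. The completion of $F'(\omega')$ is obtained by filling the blanks of the old blocks from a word $\eta$, where $\eta_n=W_n$ for $n<\Lambda$, and the remaining letters of $\eta$ are fresh. The product over a completed old block $i$ depends only on $V_i$ and $\eta$. So $\Pi_{C'}$ of the completion is a function of
\[
\big(V_1,\dots,V_M,(\omega_i)_{i\in I}\big)\quad\text{and}\quad\eta.
\]
By Proposition \ref{prop:recycle}(a), under our conditioning $\eta$ is i.i.d.\ with law $\mu$ and independent of the first vector. Therefore $\Pi_{C'}$ has the law it would have if $\eta$ were independent of all the $\omega_i$. In that case we would be concatenating independent completions of admissible blocks. This proves exactness on $C'$, given the lengths, and hence admissibility.

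Since $a=H(\omega)-H(V)$, Proposition \ref{prop:recycle}(b) gives
\[
H(\omega')\le M\Big(\max\big(H(\omega),\ H(V)+\gamma H(\mu)\big)+\epsilon\Big).
\]
Dividing by $\E\ell'=M\,\E\ell$ gives the bound on $s'$. Also $\beta'=(1-M_0/M)\beta$.

Finally let $g$ be the product of the first $\Lambda$ letters of $F'(\omega')$, none of which is blank. The new visible part $V'$ is a function of $(\Lambda,g,V_{M_0+1},\dots,V_M)$. By the exactness just proved, given $\Lambda$ the law of $g$ is $\mu^{*\Lambda}$. As $M_0\le\Lambda\le M\ell_{\max}$, we get for $M\to\infty$
\[
H(V')\le\log(M\ell_{\max})+\big(h(\mu)+o(1)\big)M_0\,\E\ell+(M-M_0)H(V).
\]
This gives the bound on $v'$.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $h(\mu)\le t<\infty$ and let $\Sch_0$ be an admissible scheme with $s_0<t$. There are a Bernoulli extension of $X_{\Sch_0}$ of entropy at most $t$, and a $G$ valued function $f$ on it which extends $f_{\Sch_0}$ and whose process withstands $K$ cuts.
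\end{proposition}

\begin{proof}
Choose $0<\delta_0<t-s_0$ and define
\[
\theta_j:=\frac{\delta_j}{2H(\mu)+2t},\qquad\delta_{j+1}:=(1-\theta_j)\delta_j.
\]
Then $0<\theta_j<1/2$. The sequence $\delta_j$ decreases, and $\delta_j-\delta_{j+1}$ is a fixed multiple of $\delta_j^2$, so $\delta_j\to0$. We construct admissible schemes $\Sch_j$ with
\begin{equation}\label{eq:inv}
s_j<t,\qquad v_j<t-\delta_j,\qquad\beta_j<2\delta_j/\delta_0.
\end{equation}
These inequalities hold for $j=0$. If they hold for $j$, then, using $h(\mu)\le t$,
\begin{gather*}
v_j+2\theta_jH(\mu)\le v_j+\delta_j<t,\\
(1-\theta_j)v_j+\theta_jh(\mu)<t-\delta_{j+1},\qquad(1-\theta_j)\beta_j<2\delta_{j+1}/\delta_0.
\end{gather*}
So Lemma \ref{lem:step}, with $\theta=\theta_j$ and $\epsilon$ small enough, gives $\Sch_{j+1}$ satisfying \eqref{eq:inv}.

By Lemma \ref{lem:scheme} and (F1), the inverse limit of the systems $X_{\Sch_j}$ is Bernoulli, with entropy $\sup_js_j\le t$. On it the functions $f_{\Sch_j}$ extend one another and $\beta_j\to0$, so they define almost everywhere a $G$ valued function $f$. Let $|C|\le K$. On the sites between $\min C$ and $\max C$, the process of $f$ agrees with the completion of the process of $f_{\Sch_j}$, except with probability at most $(\max C-\min C)\beta_j$. The completion is exact on $C$. Letting $j\to\infty$, so is the process of $f$.
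\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and choose a finite $t>0$ with $h(\mu)\le t\le h(T)$. By \eqref{eq:initial}, the scheme $\Sch(0,L)$ has $s<t$ for large $L$. Apply Proposition \ref{prop:complete} with $K=k+1$. The resulting Bernoulli system is a factor of $T$ by (F2), and (ii) follows. A $1$-exact function has law $\mu$, so (ii) implies (iii).

Now suppose $h(T)<c<c'<h(\mu)$ and $H(f)<\infty$. By the Shannon--McMillan theorem there are sets $D_n\subset G$ with $|D_n|\le e^{cn}$ and $m(S_n(f)\in D_n)\to1$. On the other hand $-\frac1n\log\mu^{*n}(Z_n)\to h(\mu)$ almost surely \cite{De,KaV}. Therefore
\[
\mu^{*n}(D_n)\le o(1)+e^{(c-c')n}\to0,
\]
and (iii) fails.
\end{proof}

\section{Proof of exactness in deterministic systems}\label{sec:zero}
In this section $G$ is a Polish group and $\mu$ is a Borel probability measure on $G$. The walk has \emph{trivial tail} if $\bigcap_n\sigma(Z_n,Z_{n+1},\dots)$ is trivial. By the Hewitt--Savage law this always holds when $G$ is abelian.

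\begin{theorem}\label{thm:zero}
Let $T$ be ergodic and aperiodic and let $\varphi:X\to\T$ be measurable. If the walk has trivial tail, then for every $k$ the system $T_\varphi$ carries a $k$-exact function.
\end{theorem}

Here the construction goes from long blocks to short ones. We choose the product over a long block, and fill the block with a bridge. Tail triviality lets us do this so that most of the bridge hardly depends on the chosen product. The construction therefore converges as the blocks grow, as in coupling from the past.

For a finite Borel partition $\mathcal Q$ of $G$ let $\mathcal Q(g)$ be the atom containing $g$. For $l\le n$ put
\[
\tau_{\mathcal Q}(l,n):=\E\big\|\mathrm{law}\big(\mathcal Q(Z_l)\mid Z_n\big)-\mathrm{law}\big(\mathcal Q(Z_l)\big)\big\|.
\]
Conditioning $Z_l$ on $Z_n$ is the same as conditioning it on $(Z_n,Z_{n+1},\dots)$. By the reverse martingale theorem, tail triviality gives $\tau_{\mathcal Q}(l,n)\to0$ as $n\to\infty$, for fixed $l$ and $\mathcal Q$.

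\begin{lemma}\label{lem:bridge}
Let $l_1,\dots,l_M\ge1$ and $n_i:=l_i+\dots+l_M$. There are Borel maps $\Psi:G\times\T\to G^M$ and $\Psi':\T\to G^M$ with the following properties. The product of the coordinates of $\Psi(g,u)$ is always $g$. If $g$ has law $\mu^{*n_1}$ and $u$ is uniform and independent of $g$, then $\Psi(g,u)$ and $\Psi'(u)$ both have law $\bigotimes_i\mu^{*l_i}$, and for each $i$,
\[
\mathbb P\Big(\mathcal Q\big(\Psi(g,u)_i\big)\ne\mathcal Q\big(\Psi'(u)_i\big)\Big)\le\tau_{\mathcal Q}(l_i,n_i).
\]
\end{lemma}

\begin{proof}
Sample $g$, and then pairs $(g_i,g_i')$ one after the other. Given $g$ and the earlier pairs, let $g_i$ have the law of $Z_{l_i}$ conditioned on $Z_{n_i}=(g_1\cdots g_{i-1})^{-1}g$. Let $g_i'$ have law $\mu^{*l_i}$, and couple the two so that $\mathcal Q(g_i)$ and $\mathcal Q(g_i')$ are maximally coupled. By the Markov property, $(g_i)_i$ has law $\bigotimes_i\mu^{*l_i}$ and product $g$. The vector $(g_i')_i$ has the same law and is independent of $g$. The probability that the $i$th atoms differ is $\tau_{\mathcal Q}(l_i,n_i)$.

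We can realize $(g_i')_i$ as a Borel function of a uniform variable independent of $g$, and then $(g_i)_i$ as a Borel function of $g$, $(g_i')_i$ and a second independent uniform variable. Encode the two uniform variables in one variable $u$. Finally redefine $g_M$ as $(g_1\cdots g_{M-1})^{-1}g$, which changes it only on a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $K=k+1$ and let $\rho\le1$ be a complete compatible metric on $G$. We will choose sets $X=E_0\supset E_1\supset\cdots$, where the return time to $E_{j+1}$ under the induced map $T_{E_j}$ takes values in $\{M_j,M_j+1\}$. This is possible by (F3), and $m(E_{j+1})\le1/M_j$. The visits of the orbit of $x$ to $E_j$ cut $\Z$ into \emph{blocks of level $j$}, whose lengths are bounded by some $L_j$. Blocks of level $0$ are single sites. The \emph{seed} of a block $J$ of level $j\ge1$ is $u_J:=u_j(\min J)$, in the notation of Lemma \ref{lem:seeds}. To each block of level $j+1$ we attach the maps $\Psi,\Psi'$ of Lemma \ref{lem:bridge}, for the lengths of its sub-blocks of level $j$ and for a partition $\mathcal Q_j$ to be chosen.

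\emph{Choice of the parameters.} Suppose that the blocks and maps of levels at most $j$ have been defined. Given a value $g\in G$ for a block of level $j$, the map $\Psi$ and the seed of the block give values to its sub-blocks. Continuing downwards, we get a letter at each site, and the value of every block involved is the product of its letters. We call this \emph{descending} from $g$. The letter at a given site is $\chi(g,\mathbf u)$, where $\mathbf u\in\T^j$ lists the seeds of the blocks of levels $1,\dots,j$ containing the site. The Borel map $\chi$ depends only on how the block is subdivided and on the position of the site, so there are finitely many such maps.

Approximate each $\chi$ by a finitely valued map whose level sets are finite unions of rectangles. This gives a finite partition $\mathcal Q_j$ of $G$, and maps $\tilde\chi$ which depend on $g$ only through $\mathcal Q_j(g)$, with
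\begin{equation}\label{eq:chi}
\iint\rho(\chi,\tilde\chi)\,d\mu^{*l}(g)\,d\mathbf u<2^{-j},
\end{equation}
where $l$ is the length of the block to which $\chi$ belongs. Choose $D_j\ge L_j$ such that $\tau_{\mathcal Q_j}(l,n)<2^{-j}$ for all $l\le L_j$ and $n\ge D_j$. Then take $M_j>2^jD_jL_j$. This defines level $j+1$.

\emph{The functions $f_j$.} In every block $J$ of level $j+1$, give the blocks of level $j$ the values $\Psi'(u_J)$, and descend from them. Let $f_j$ be the resulting letter at the site $0$. Then $f_j\circ T_\varphi^n$ is the letter at the site $n$.

Condition on $x$. Let $I\subset J$ be the blocks of levels $j$ and $j+1$ containing $0$, and say $I$ is the $i$th sub-block of $J$. Then
\[
f_j=\chi\big(\Psi'(u_J)_i,\mathbf u\big),\qquad f_{j+1}=\chi\big(\Psi(g_J,u_J)_i,\mathbf u\big),
\]
where $g_J$ has law $\mu^{*|J|}$ and is a function of one seed of level $j+2$. By Lemma \ref{lem:seeds}, $g_J$, $u_J$ and $\mathbf u$ are independent, and the last two are uniform. If $I$ is not among the last $D_j$ sub-blocks of $J$, then \eqref{eq:chi} and Lemma \ref{lem:bridge} bound the conditional expectation of $\rho(f_j,f_{j+1})$ by $3\cdot2^{-j}$. The remaining $x$ have measure at most $D_jL_j\,m(E_{j+1})\le2^{-j}$. Hence $\int\rho(f_j,f_{j+1})\le4\cdot2^{-j}$, and $f_j$ converges almost everywhere to a function $f$.

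\emph{Exactness.} Let $|C|\le K$. Outside a set of $x$ of measure at most $(\max C-\min C)/M_j$, the interval $[\min C,\max C)$ lies in a single block $J$ of level $j+1$. Condition on such an $x$. Call a block of level at most $j$ \emph{active} if it has a point of $C$ in its interior. There are at most $K$ active blocks of each level.

Each interval between consecutive points of $C$ is a union of maximal inactive blocks. The value of such a block is determined by $u_J$ and by the seeds of the active blocks containing it. So $\Pi_C$ of the process of $f_j$ is a function of $u_J$ and the seeds of the active blocks. By Lemma \ref{lem:seeds}, it has the law it would have if all the seeds were independent and uniform. In that case the letters in $J$ would be i.i.d.\ with law $\mu$, by Lemma \ref{lem:bridge} applied level by level. Letting $j\to\infty$ and using the continuity of multiplication, the process of $f$ is exact on $C$.
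\end{proof}

\begin{corollary}\label{cor:min}
Let $k\ge1$.
\begin{itemize}
\item[(a)] If the walk has trivial tail, then $T_\infty$ and every ergodic system of positive entropy carry a $k$-exact function.
\item[(b)] If $G$ is countable and $H(\mu)<\infty$, then $h(\mu)$ is the minimum of $h(T)$ over the ergodic systems which carry a $k$-exact function.
\end{itemize}
\end{corollary}

\begin{proof}
The map $T_\infty$ is $T_\varphi$ for the rotation by $\alpha$ and $\varphi(x)=x$. It has zero entropy, and it is ergodic by \cite{Fu}. An ergodic system of positive entropy has a nontrivial two-symbol Bernoulli factor $B$, which is isomorphic to $B_\varphi$ by Lemma \ref{lem:bern}. This proves (a). Part (b) follows from Theorem \ref{thm:main} when $h(\mu)>0$, and from (a) when $h(\mu)=0$.
\end{proof}

\section{Proof of the generator theorem}\label{sec:gen}

\begin{theorem}\label{thm:gen}
Let $T$ be ergodic with $h(T)>0$ and let $k\ge1$. Then $T$ has a $k$-exact generator if and only if $h(\mu)\le h(T)<H(\mu)$, or $T$ is Bernoulli with entropy $H(\mu)$.
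\end{theorem}

If $f$ is a $k$-exact generator, then $h(T)\ge h(\mu)$ by Theorem \ref{thm:main}. Also $h(T)\le H(f)=H(\mu)$, with equality only if the process of $f$ is i.i.d. Conversely, a Bernoulli system of entropy $H(\mu)$ has an i.i.d.\ generator of law $\mu$ by (F1). So from now on we assume
\[
t:=h(T)>0,\qquad h(\mu)\le t<H(\mu),\qquad K:=k+1.
\]
We will find places in an exact process where a bit can be stored without changing long products, and store an encrypted description of $T$ there.

Since $H(\mu^{*n})<nH(\mu)$ for some $n$, there are distinct words $\sigma,\sigma'$ of length $n$ over the support of $\mu$ with the same product. Choose distinct letters $\mathsf a,\mathsf b$ in the support and form the words
\[
w_0:=\mathsf a^{2n+1}\,\mathsf b\,\sigma\sigma'\,\mathsf b,\qquad w_1:=\mathsf a^{2n+1}\,\mathsf b\,\sigma'\sigma\,\mathsf b.
\]
They are distinct, and have the same length $\lambda$, the same product and the same probability. Both end in $\mathsf b$ and contain $\mathsf a^{2n+1}$ only as a prefix. Hence no nonempty proper suffix of either is a prefix of either.

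Call an occurrence of $w_0$ or $w_1$ in a sequence a \emph{slot}, and call the index $0$ or $1$ its \emph{bit}. Distinct slots are disjoint, and so changing bits does not change the set of slots. Let $Y^\circ$ be the sequence obtained from $Y$ by setting all bits to $0$. Put
\[
p:=2\mu^{\otimes\lambda}(w_0),\qquad\kappa:=p\log2.
\]

\begin{lemma}\label{lem:rewrite}
Suppose that $Y$ withstands $(2\lambda+1)K$ cuts. Write random bits in the slots of $Y^\circ$, so that given $Y^\circ$ any $K$ of them are independent and fair. Then the resulting sequence withstands $K$ cuts.
\end{lemma}

\begin{proof}
We may assume that $Y$ and the new bits are independent given $Y^\circ$. Let $|C|\le K$ and $C^+:=\{c+i:c\in C,\ |i|\le\lambda\}$. The vector $\Pi_{C^+}(Y)$ contains the $\lambda$ letters on each side of every point of $C$. So it locates the slots which have a point of $C$ in their interior, and there are at most $K$ of these. The bits of the other slots do not affect $\Pi_C$. Thus $\Pi_C$ of the new sequence is a fixed function of $\Pi_{C^+}(Y)$ and of at most $K$ bits, which are independent and fair given $Y$.

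Since $Y$ is exact on $C^+$, we may compute its law assuming that $Y$ is i.i.d.\ and that each slot in a large finite window is flipped by an independent fair coin. Flipping the slot which starts at a given site, if there is one, is an involution preserving $\mu^{\otimes\Z}$. So in this case the new sequence is again i.i.d.
\end{proof}

\begin{lemma}\label{lem:entropy}
There is a stationary process $Y$ which withstands $(2\lambda+1)K$ cuts, such that $Y^\circ$ is Bernoulli and $t-\kappa<h(Y^\circ)\le t$.
\end{lemma}

\begin{proof}
Take $\theta_0<t/H(\mu)$ and $L$ large, so that $\Sch=\Sch(\theta_0,L)$ has $s<t$. Let $Y$ be the process given by Proposition \ref{prop:complete}, with $(2\lambda+1)K$ in place of $K$. By (F1), $Y^\circ$ is Bernoulli, and its entropy is at most $t$.

Call a slot \emph{relevant} if it meets the first $L_0$ sites of a block of $\Sch$. These sites carry i.i.d.\ letters, and at most two slots cross the ends of this interval. So the density of relevant slots is at most $(L_0p+2)/(L+1/2)$. The block boundaries have entropy $\log2/(L+1/2)$. Together with $Y^\circ$ they determine the positions of the relevant slots, and adding the bits of those slots determines $X_\Sch$. Therefore
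\[
s\le h(Y^\circ)+\frac{\log2}{L+1/2}+\frac{(L_0p+2)\log2}{L+1/2}.
\]
By \eqref{eq:initial}, $h(Y^\circ)\ge\theta_0(H(\mu)-\kappa)-o(1)$ as $L\to\infty$. As $\theta_0\uparrow t/H(\mu)$, the main term tends to $t-\kappa t/H(\mu)>t-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By (F2), $T$ has a factor $\mathcal Y$ generated by a copy of the process $Y^\circ$ of Lemma \ref{lem:entropy}. Let $A\in\mathcal Y$ be the event that a slot starts at $0$. Since $Y$ is exact on $\{0,1,\dots,\lambda\}$, we have $m(A)=p\in(0,1)$. In particular $\mathcal Y$ is a nontrivial Bernoulli factor, and so it is aperiodic.

\emph{The message.} Let $N$ be large and $r:=\lceil K\log_2(N+1)\rceil$. By (F3), there is $E\in\mathcal Y$, $E\subset A$, whose return time under $T_A$ is $N$ or $N+1$. The visits to $E$ divide the slots into groups of $N$ or $N+1$ consecutive slots, and $m(E)\ge p/(N+1)$. By Abramov's formula, the entropy of $T_E$ relative to $\mathcal Y$ is
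\[
\frac{t-h(Y^\circ)}{m(E)}\le(N+1)\frac{t-h(Y^\circ)}{p}<(N-r)\log2
\]
for large $N$, because $t-h(Y^\circ)<p\log2$. By (F4), there is $d:E\to\{1,\dots,2^{N-r}\}$ which generates for $T_E$ together with $\mathcal Y$. So $Y^\circ$ and the values of $d$ at the visits of $x$ to $E$ determine $x$.

\emph{The code.} For $n\in\{N,N+1\}$ choose an $r\times n$ matrix $\Gamma_n$ over $\F_2$ in which any $K$ columns are linearly independent. The columns can be chosen one at a time, since each must avoid at most $n^{K-1}<2^r$ vectors. The row space of $\Gamma_n$ has at least $2^{N-r}$ cosets in $\F_2^n$. Choose vectors $e_n(1),\dots,e_n(2^{N-r})$ in distinct cosets.

\emph{The key.} By (F5) and (F1), we may write $T=B\times T_1$, where $B$ is a nontrivial Bernoulli shift on two symbols. Let $\varphi$ be the function of the $B$ coordinate given in Lemma \ref{lem:bern}. Then $T_\varphi=B_\varphi\times T_1$. Let $\pi:\T\to\F_2^r$ give the first $r$ binary digits. If a group of $n$ slots starts at time $i$, write in its slots the bits
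\[
e_n\big(d(T^ix)\big)+\pi\big(u_1(i)\big)\Gamma_n.
\]
The resulting sequence is the process of a function $f:X\times\T^\N\to G$ under $T_\varphi$.

Given $x$, the vectors $\pi(u_1(i))$ of any $K$ groups are independent and uniform, by Lemma \ref{lem:seeds}. By the choice of $\Gamma_n$, any $K$ of the written bits are then independent and fair. By Lemma \ref{lem:rewrite}, $f$ is $k$-exact.

\emph{Decoding.} The process of $f$ determines its slots, and hence $Y^\circ$, the visits to $E$ and the groups. The coset of the bits in a group determines the value of $d$. So the factor $\mathcal F$ of $T_\varphi$ generated by $f$ contains $T$, and in particular $T_1$. Since $B_\varphi$ is Bernoulli, (F6) shows that $\mathcal F$ is isomorphic to $B'\times T_1$ for some Bernoulli system $B'$. The entropy of $\mathcal F$ lies between $h(T)$ and $h(T_\varphi)$, which both equal $t<\infty$. Hence $h(B')=h(B)$, and $\mathcal F$ is isomorphic to $T$ by (F1). This isomorphism carries $f$ to a $k$-exact generator of $T$.
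\end{proof}

\section{Appendix}
We use the following known results. A system is called Bernoulli if it is isomorphic to an i.i.d.\ process.
\begin{itemize}
\item[(F1)] Bernoulli systems of equal entropy are isomorphic. Products, factors and inverse limits of sequences of Bernoulli systems are Bernoulli, and so are irreducible aperiodic finite Markov chains \cite{Or,FO}.
\item[(F2)] An ergodic system $T$ has as a factor every Bernoulli system of finite entropy at most $h(T)$ \cite{Si}.
\item[(F3)] For every $M$, an aperiodic ergodic system has a set of positive measure whose return time takes values in $\{M,M+1\}$ \cite{Al}.
\item[(F4)] If an aperiodic ergodic system has entropy less than $\log q$ relative to a factor, where $q\in\N$, then some function with at most $q$ values generates together with that factor \cite{KW,Se}.
\item[(F5)] An ergodic system of finite positive entropy is isomorphic to the product of a nontrivial Bernoulli system and another system \cite{Au}.
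\item[(F6)] Let $T_1$ be ergodic and $B$ Bernoulli, both of finite entropy. Every factor of $B\times T_1$ which contains $T_1$ is isomorphic to $B'\times T_1$ for some Bernoulli system $B'$ \cite[Proposition 5]{Th}.
\item[(F7)] A weakly mixing compact group extension of a Bernoulli system is Bernoulli \cite{Ru}.
\end{itemize}

The last two lemmas are standard, and we include their proofs.

\begin{lemma}\label{lem:quantile}
Let $p$ be a probability measure on a countable set and let $Q\in\N$. There is a coupling of a variable $\xi$ of law $p$ and a variable $U$, uniform on $Q$ points, such that
\[
H(U\mid\xi)\le\log3+\E\big(\log Q+\log p(\xi)\big)^+.
\]
\end{lemma}

\begin{proof}
Partition $[0,1)$ into intervals of lengths $p(x)$, and also into $Q$ intervals of equal length. Let $\xi$ and $U$ name the intervals containing a uniform point. Given $\xi=x$, the variable $U$ takes at most $Qp(x)+2\le3\max(1,Qp(x))$ values.
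\end{proof}

\begin{lemma}\label{lem:bern}
Let $B$ be a nontrivial Bernoulli shift on $\{0,1\}^\Z$ and let $\varphi(x):=\alpha x_0$ with $\alpha$ irrational. Then $B_\varphi$ is isomorphic to $B$.
\end{lemma}

\begin{proof}
We first show that $B_\varphi$ is mixing. It suffices to consider correlations of functions of the form $b(x)e^{2\pi i\langle\nu,z\rangle}$, where $b$ depends on finitely many coordinates and $\nu$ is a finitely supported integer sequence. Suppose the last nonzero coordinate of $\nu$ has index $d\ge2$. The frequency of the $n$th iterate has $\nu_{d-1}+n\nu_d$ as its coordinate $d-1$, so its correlation with a fixed function of this form vanishes for large $n$. If only $\nu_1$ is nonzero, the correlations are $O\big(|\E e^{2\pi i\nu_1\alpha x_0}|^n\big)$, which tends to $0$. If $\nu=0$, use the mixing of $B$.

By (F7) and induction on $d$, the factor given by $(x,z_1,\dots,z_d)$ is Bernoulli. By (F1), $B_\varphi$ is Bernoulli. As $h(B_\varphi)=h(B)$, it is isomorphic to $B$.
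\end{proof}

\end{document}
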